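\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Albanese morphisms and Witt vector cohomology]
{Albanese morphisms and subadditivity beyond the Hasse--Witt matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oL}{\overline{L}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\gr}{\operatorname{gr}}
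\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of Kodaira dimension zero in positive characteristic. We show that its Albanese morphism is surjective as soon as the top rational Witt vector cohomology of $X$, or of the geometric generic fibre of this morphism, is nonzero. For a separable morphism whose fibre satisfies the same condition, we show that the relative canonical divisor is $\Q$-effective. This gives Iitaka's inequality when the fibre has Kodaira dimension zero or the base is of general type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic theorem in the classification of complex varieties, due to Kawamata \cite{Kaw81}, says that a projective manifold of Kodaira dimension zero has surjective Albanese morphism. It rests on the positivity of direct images of canonical sheaves, which comes from Hodge theory. In characteristic $p$ this positivity fails \cite{MB81}, and so does Iitaka's inequality \cite{CEKZ21}. As far as we know, it is an open problem whether Kawamata's theorem survives.

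The usual substitute for Hodge theory requires a form on which the Cartier operator is not nilpotent. In crystalline cohomology, such forms account only for the slope $0$. In this paper we show that every slope in $[0,1)$ can be used.

Call a projective scheme $Z$ of dimension $d$ over an algebraically closed field {\em Witt-nilpotent} if $H^d(Z,W\MO_Z)_{\Q}=0$ and Frobenius is nilpotent on $H^d(Z,\MO_Z)$. For instance, a K3 surface is Witt-nilpotent only if it has infinite height, although its Hasse--Witt matrix vanishes whenever its height is at least two.

\begin{thm}[cf. Theorem \ref{t-abelian}, Corollary \ref{c-albanese}]\label{intro-1}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a smooth projective variety over $k$ with $\kappa(X)=0$, and let $a:X\to A$ be its Albanese morphism. Assume that $X$, or the geometric generic fibre of $X\to a(X)$, is not Witt-nilpotent. Then
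\begin{enumerate}
\item $a$ is surjective, so that $\dim A\leq\dim X$, and
\item $\dim A=\dim X$ if and only if $X$ is birational to an abelian variety.
\end{enumerate}
\end{thm}

\begin{rem}
Surjectivity was proved by Hacon--Patakfalvi when the Frobenius stable Kodaira dimension is zero \cite{HP16}, by Hacon--Patakfalvi--Zhang when $\kappa(X)=0$ and $a$ is generically finite \cite{HPZ19}, and by Ejiri--Patakfalvi when $-K_X$ is nef \cite{EP23}. Theorem \ref{intro-1} allows the Frobenius stable Kodaira dimension to be $-\infty$. It assumes neither a minimal model of $X$ nor the separability of $a$. Part (2) is deduced from (1) and \cite{HPZ19}.
\end{rem}

The method also applies to fibrations over other bases.

\begin{thm}[cf. Theorem \ref{t-iitaka}]\label{intro-2}
Let $f:X\to Y$ be a surjective morphism from a normal projective variety to a smooth projective variety over $k$. Let $X_K$ be the generic fibre, and assume that the geometric generic fibre is not Witt-nilpotent.
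\begin{enumerate}
\item If $f$ is separable, then $K_X-f^*K_Y$ is $\Q$-effective.
\item If $\Omega^1_Y$ is generically generated by global sections, then $qK_X-f^*K_Y$ is $\Q$-effective for some power $q$ of $p$.
\item In either case, the inequality
\[
\kappa(X)\geq\kappa(X_K)+\kappa(Y)
\]
holds provided that $\kappa(X_K)=0$ or $Y$ is of general type.
\end{enumerate}
\end{thm}

\begin{rem}
The closest earlier result is Patakfalvi's \cite{Pat18}. It gives the inequality for separable fibrations of smooth varieties over a base of general type, assuming that the Hasse--Witt matrix of the fibre is not nilpotent. He also showed that $K_X-f^*K_Y$ is pseudo-effective if $X$ is smooth and the geometric generic fibre is integral and not uniruled \cite{Pat20}. Pseudo-effectivity does not produce pluricanonical forms, and these are what Theorem \ref{intro-1} needs. The condition $H^d(Z,W\MO_Z)_{\Q}\neq0$ is used by Baudin--Patakfalvi--Zhang \cite{BPZ26} to prove that certain smooth families with trivial canonical bundle are isotrivial.
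\end{rem}

\begin{rem}
We do not obtain Kawamata's theorem in full. The case of Witt-nilpotent Albanese fibres remains open, apart from what Remark \ref{r-cover} covers, and we do not prove that the fibres of $a$ are connected. In Theorem \ref{intro-2}, some hypothesis on the fibre is necessary (Example \ref{e-sharp}).
\end{rem}

\subsection{Description of proofs}

\subsubsection{An integral linear form}

Let $Z$ be a $d$-dimensional projective scheme over a field $K$, and suppose that $M=H^d(Z_{\oK},W\MO)$ is not torsion. Project $M_{\Q}$ to a standard isocrystal of the smallest slope that occurs, and take the leading coefficient. This gives a nonzero linear form
\[
\ell:H^d(Z,\MO_Z)\to\oK.
\]
The main point is that $\ell$ is integral on every flat projective model of $Z$ over every discrete valuation ring of $K$, however singular the model is (Theorem \ref{t-integral}).

To see this, we apply a high power of $F$ to an integral class and divide by a matching power of $V$. This raises the value of $\ell$ to the power $p^{hn}$. The division is obstructed by torsion in the cohomology of the model, but the obstruction is killed by a single Teichm\"uller element (Lemma \ref{l-torsion}). The resulting error has exponent $p^{an}$, where $a/h$ is the slope. Since $a<h$, it disappears in the limit.

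For smooth families of K3 surfaces, this integrality amounts to the regularity of the higher Hasse invariants of \cite{GK00}. The comparison of $F$ with $V$ is in the spirit of Katz's slope estimates \cite{Kat79}.

\subsubsection{From the linear form to pluricanonical forms}

By duality, $\ell$ is a relative canonical form on a finite base change. If $f$ is separable, its norm is the required pluricanonical form. Otherwise the form may be nilpotent, and we take its leading term along the diagonal instead (Theorem \ref{t-forms}). This uses up only the fraction $1-1/q$ of $K_Y$.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral and defined over $k$. For an abelian group $H$, we write $H_{\Q}=H\otimes\Q$.
\item For a normal projective variety $X$, the Kodaira dimension $\kappa(X)$ is the Iitaka dimension of $\bigoplus_m H^0(X_{\reg},\omega^{m})$. The same definition applies to the generic fibre of a morphism from $X$. A divisor is {\em $\Q$-effective} if some positive multiple is linearly equivalent to an effective divisor.
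\item A surjective morphism $X\to Y$ of varieties is {\em separable} if $k(X)\otimes_{k(Y)}\overline{k(Y)}$ is reduced. Fibres are never assumed to be connected.
\item For an $\F_p$-algebra $S$, the Teichm\"uller lift of $c\in S$ is $[c]\in W(S)$. We use the relations
\[
FV=VF=p,\qquad F[c]=[c^p],\qquad [c]V^jx=V^j([c^{p^j}]x),
\]
for which see \cite[Ch. 0, \S1]{Ill79}.
\item For a closed subvariety $Y$ of an abelian variety $A$, we set $\Stab(Y)=\{x\in A\mid Y+x=Y\}$.
\end{enumerate}

\subsection{Top Witt vector cohomology}\label{ss-top}

Let $R$ be a field or a discrete valuation ring of characteristic $p$. Let $\MZ$ be a projective $R$-scheme whose fibres have dimension at most $d$. There are $d+1$ homogeneous forms with no common zero on the closed fibre, so $\MZ$ is covered by $d+1$ affine open subsets.

For an $R$-algebra $S$, let $C^{\bullet}_S$ be the \v Cech complex of $\MO_{\MZ_S}$ for this cover. Since $W\MO$ is acyclic on affine schemes, we have
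\[
M(S):=H^d(\MZ_S,W\MO)=\operatorname{Coker}\bigl(\delta:W(C^{d-1}_S)\to W(C^d_S)\bigr).
\]
This description shows that
\[
M(S)/V^jM(S)=H^d(\MZ_S,W_j\MO),\qquad E(S):=M(S)/VM(S)=H^d(\MZ,\MO_{\MZ})\otimes_RS.
\]
Write $\bar x\in E(S)$ for the class of $x\in M(S)$, and set
\[
I_j(S):=\{\bar x\in E(S)\mid V^jx\in V^{j+1}M(S)\}.
\]
The subgroups $I_j(S)$ increase with $j$, and $V^j$ induces an isomorphism
\[
E(S)/I_j(S)\simeq V^jM(S)/V^{j+1}M(S),
\]
under which $[c]$ acts as $c^{p^j}$. If $S$ is perfect, then the $I_j(S)$ are $S$-submodules, and each $M(S)/V^jM(S)$ is a finitely generated $W(S)$-module.

We need the following finiteness theorem, which goes back to Bloch.

\begin{thm}[{\cite[Proposition 2.10 and its proof]{BBE07}}]\label{t-BBE}
Let $Z$ be a proper scheme over a perfect field $k_0$ of characteristic $p$. The $p$-power torsion of $H^i(Z,W\MO_Z)$ is killed by a single power of $p$. The quotient by this torsion is a free $W(k_0)$-module of finite rank, on which $F$ has slopes in $[0,1)$.
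\end{thm}

\subsection{Witt-nilpotent schemes}

\begin{dfn}
A projective scheme $Z$ of dimension $d$ over an algebraically closed field of characteristic $p$ is {\em Witt-nilpotent} if $H^d(Z,W\MO_Z)_{\Q}=0$ and Frobenius acts nilpotently on $H^d(Z,\MO_Z)$.
\end{dfn}

The goal of this subsection is Proposition \ref{p-fibre}, which relates the two hypotheses of Theorem \ref{intro-1}. Witt vector cohomology does not commute with inseparable base change, so a descent lemma is required.

\begin{lem}\label{l-descent}
Let $K$ be a finitely generated field over $k$, and let $Z$ be a projective $K$-scheme of dimension $d$. If $H^d(Z_{\oK},W\MO)_{\Q}=0$, then a single power of $p$ kills $H^d(Z,W_m\MO_Z)$ for all $m$.
\end{lem}

\begin{proof}
Use the notation of Subsection \ref{ss-top} with $R=K$. By Theorem \ref{t-BBE}, $p^bM(\oK)=0$ for some $b$. Choose $e$ with $I_j(\oK)=I_e(\oK)$ for all $j\geq e$, and let $\beta_1,\dots,\beta_s$ be a basis of $I_e(\oK)$.

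For each $i$ there is $z_i\in W(C^{d-1}_{\oK})$ such that $\delta z_i$ is congruent modulo $V^{e+1}$ to $V^e$ of a lift of $\beta_i$. Truncating $z_i$, we may assume that all the $z_i$ are defined over a finite extension $K_1$ of $K$. Write $\delta z_i=V^eb_i$ with $b_i\in W(C^d_{K_1})$. In $M(K_1)$ we then have $V^eb_i=0$ and $\bar b_i=\beta_i$. Set $K_2=K_1^{1/p^e}$. For $c\in K_1$, we have
\begin{equation}\label{e-kill}
V^e([c]b_i)=[c^{1/p^e}]V^eb_i=0\quad\text{in }M(K_2).
\end{equation}

Let $x\in M(K_1)$ map to zero in $M(\oK)$. We claim that for every $m$ we can write
\[
x=\sum_{j<m}V^j\Bigl(\sum_i[c_{ij}]b_i\Bigr)+V^mx_m,\qquad c_{ij}\in K_1,\quad x_m\in M(K_1).
\]
Suppose that this holds for $m$. Applying $V^e$ and using (\ref{e-kill}), we get $V^{m+e}x_m=0$ in $M(\oK)$. Hence $\bar x_m\in I_{m+e}(\oK)=I_e(\oK)$. As $\bar x_m$ and the $\beta_i$ lie in $E(K_1)$, the element $\bar x_m$ is a $K_1$-linear combination of the $\beta_i$. This gives the claim for $m+1$.

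By the claim and (\ref{e-kill}), the image of $p^ex=F^eV^ex$ lies in $V^mM(K_2)$ for all $m$. Therefore $p^{b+e}$ kills the image of
\[
\rho_m:H^d(Z,W_m\MO)\to H^d(Z_{K_2},W_m\MO).
\]
Choose a finite separable extension $K_s/K$ and an integer $r$ with $K_2\subset K_s^{1/p^r}$. Base change from $K$ to $K_s$ is injective on $H^d(-,W_m\MO)$ by \cite[Ch. 0, Proposition 1.5.8]{Ill79}. The $r$-th power of the absolute Frobenius of $Z_{K_s}$ factors through the base change to $K_s^{1/p^r}$. So the kernel of $\rho_m$ is killed by $F^r$, and hence by $p^r$. Thus $p^{b+e+r}$ works for all $m$.
\end{proof}

\begin{prop}\label{p-fibre}
Let $f:X\to Y$ be a surjective morphism of projective varieties. If the geometric generic fibre of $f$ is Witt-nilpotent, then so is $X$.
\end{prop}

\begin{proof}
Set $n=\dim X$, $r=\dim Y$, $d=n-r$ and $K=k(Y)$. For $j>d$, the sheaf $R^jf_*W_m\MO_X$ is supported where the fibres have dimension at least $j$. This locus has dimension at most $n-1-j$. By the Leray spectral sequence, $H^n(X,W_m\MO_X)$ is therefore a quotient of $H^r(Y,\mathcal G_m)$, where $\mathcal G_m=R^df_*W_m\MO_X$.

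The sheaf $\mathcal G_m$ is a coherent $W_m\MO_Y$-module with generic stalk $H^d(X_K,W_m\MO)$. A homomorphism of coherent sheaves that vanishes at the generic point has image supported in dimension less than $r$, so it induces zero on $H^r$. By Lemma \ref{l-descent}, this applies to $p^c:\mathcal G_m\to\mathcal G_m$ with $c$ independent of $m$. Hence $p^c$ kills $H^n(X,W\MO_X)=\varprojlim_mH^n(X,W_m\MO_X)$. It also applies to $F^e:\mathcal G_1\to F^e_*\mathcal G_1$ for large $e$, so Frobenius is nilpotent on $H^n(X,\MO_X)$.
\end{proof}

\section{Integral linear forms}

\subsection{Torsion in the cohomology of a model}\label{ss-torsion}

Let $R$ be a discrete valuation ring of characteristic $p$ with fraction field $K$. Let $\MZ$ be a flat projective $R$-scheme whose generic fibre has dimension $d$. Fix a valuation ring $O$ of $\oK$ dominating $R$. It is perfect and of rank one, and we denote its absolute value by $|\cdot|$. Set
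\[
M^{\circ}=M(O),\qquad M=M(\oK),\qquad E^{\circ}=E(O),\qquad I_j=I_j(O).
\]
The map $M^{\circ}\to M$ need not be injective, and divisibility by $V^j$ in $M$ need not imply divisibility in $M^{\circ}$. The next lemma bounds this failure uniformly in $j$.

\begin{lem}\label{l-torsion}
There is a nonzero $t\in O$ with the following property. For every $j\geq0$ and every $z\in M^{\circ}$ whose image lies in $V^jM$, we have $[t]z\in V^jM^{\circ}$.
\end{lem}

\begin{proof}
We first find a nonzero $\tau\in O$ that kills the torsion of $E^{\circ}/I_i$ for all $i$. Write this torsion as $T_i/I_i$. The module $E^{\circ}/T_i$ is finitely generated and torsion free over a valuation ring, hence free. So $T_i$ is a direct summand of $E^{\circ}$. In particular it is finitely generated, and $T_i/I_i$ is killed by a nonzero element. The $T_i$ increase, and by comparing ranks we see that they are constant for $i\geq i_0$. For such $i$, the module $T_i/I_i$ is a quotient of $T_{i_0}/I_{i_0}$. Hence $\tau$ exists.

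We show that $t=\tau^2$ works. Truncated Witt vectors commute with localisation, so $M/V^jM$ is obtained from $M^{\circ}/V^jM^{\circ}$ by inverting the elements $[u]$ with $u\in O\setminus\{0\}$. Thus $[u]z\in V^jM^{\circ}$ for some such $u$. Set $z_0=z$ and $z_{i+1}=[\tau^{1/p^i}]z_i$.

We check by induction that $z_i\in V^iM^{\circ}$ for $i\leq j$. Suppose that $i<j$ and $z_i=V^ix$. Since $[u]z_i\in V^{i+1}M^{\circ}$, we have $u^{p^i}\bar x\in I_i$, and hence $\tau\bar x\in I_i$. Therefore $z_{i+1}=V^i([\tau]x)\in V^{i+1}M^{\circ}$.

Finally, $[t]z$ is a multiple of $z_j$, because $\sum_{i<j}p^{-i}<2$.
\end{proof}

\subsection{The integrality theorem}

\begin{thm}\label{t-integral}
Let $K$ be a field of characteristic $p$. Let $Z$ be a projective $K$-scheme of dimension $d$ such that $Z_{\oK}$ is not Witt-nilpotent. Then there is a nonzero $K$-linear map
\[
\ell:H^d(Z,\MO_Z)\to\oK
\]
with the following property. For every discrete valuation ring $R$ with fraction field $K$, and every flat projective $R$-scheme $\MZ$ with generic fibre $Z$, the values of $\ell$ on the image of $H^d(\MZ,\MO_{\MZ})$ are integral over $R$.
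\end{thm}

\begin{proof}
Set $M=H^d(Z_{\oK},W\MO)$, so that $M/VM=H^d(Z,\MO_Z)\otimes_K\oK$. We construct a nonzero $\oK$-linear form $\ell$ on $M/VM$ that depends only on $Z$. It then suffices to prove that $|\ell(\bar y)|\leq1$ for all $y\in M^{\circ}$, whenever $R$, $\MZ$ and $O$ are as in Subsection \ref{ss-torsion}.

\setcounter{step}{0}
\begin{step}
The theorem holds if Frobenius is not nilpotent on $M/VM$.
\end{step}

In this case $M/VM$ is the direct sum of a nilpotent part and a nonzero part with a basis of fixed vectors. Let $\ell$ be the coordinate of one of these vectors. Then $\ell(Fx)=\ell(x)^p$. The module $E^{\circ}$ is finitely generated, so $|\ell|$ is bounded on it. It is also stable under $F$, which forces $|\ell|\leq1$.

\medskip

From now on we assume that $M_{\Q}\neq0$. Let $a/h$ be the smallest slope of $M_{\Q}$, where $0\leq a<h$ (Theorem \ref{t-BBE}).

\begin{step}
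Construction of $\ell$.
\end{step}

Set $N=W(\oK)[\pi]$ with $\pi^h=p$. Extend the Frobenius $\sigma$ of $W(\oK)$ to $N$ by $\sigma(\pi)=\pi$, and define
\[
F=\pi^a\sigma,\qquad V=\pi^{h-a}\sigma^{-1}.
\]
Then $N_{\Q}$ is isoclinic of slope $a/h$. By the Dieudonn\'e--Manin theorem, there is a nonzero $W(\oK)$-linear map $\chi:M\to N_{\Q}$ commuting with $F$ and $V$. Its image is finitely generated by Theorem \ref{t-BBE}. After multiplying $\chi$ by a power of $\pi$, we have $\chi(M)\subset N$ and $\chi(M)\not\subset\pi N$.

Since $a<h$, we have $\chi(V^jM)\subset\pi^jN$ for all $j$. In particular, $\chi$ induces a nonzero linear form
\[
\ell:M/VM\to N/\pi N=\oK.
\]

\begin{step}\label{s-slope}
There is an integer $b\geq0$ such that $p^bF^{(h-a)n}M\subset V^{an}M$ for all $n\geq0$.
\end{step}

Let $\overline M$ be the quotient of $M$ by its $p$-power torsion. It is a lattice in $M_{\Q}$. The operator $\Phi=F^{h-a}V^{-a}=p^{-a}F^h$ has non-negative slopes on $M_{\Q}$, by the minimality of $a/h$. By Dieudonn\'e--Manin its powers are bounded, that is, $p^{b_1}\Phi^n\overline M\subset\overline M$ for some $b_1$ and all $n$. Thus $p^{b_1}F^{(h-a)n}\overline M\subset V^{an}\overline M$. If $p^{b_2}$ kills the $p$-power torsion of $M$, then $b=b_1+b_2$ works.

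\medskip

Now fix $R$, $\MZ$ and $O$. We also write $\chi$ for the composite $M^{\circ}\to M\to N$.

\begin{step}\label{s-bound}
There is a real number $B>0$ such that, if $x\in M^{\circ}$ and $\chi(x)\equiv p^b[c]\pmod{\pi^{hb+1}}$ with $c\in\oK$, then $|c|\leq B$.
\end{step}

Set $\nu=hb+1$. Every element of $N$ has a unique expansion $\sum_i\pi^i[c_i]$. It lies in $N^{\circ}=W(O)[\pi]$ exactly when all the $c_i$ lie in $O$. The image of $M^{\circ}$ in $N/\pi^{\nu}N$ is a quotient of $M^{\circ}/V^{\nu}M^{\circ}$, so it is finitely generated over $W(O)$. Clearing the denominators of the first $\nu$ coefficients of the generators, we find a nonzero $s\in O$ with
\[
[s]\chi(M^{\circ})\subset N^{\circ}+\pi^{\nu}N.
\]
For $x$ and $c$ as above, this gives $sc\in O$. Take $B=|s|^{-1}$.

\begin{step}
We have $|\ell(\bar y)|\leq1$ for every $y\in M^{\circ}$.
\end{step}

Let $t$ be as in Lemma \ref{l-torsion}. By Step \ref{s-slope} and that lemma, for each $n$ there is $y_n\in M^{\circ}$ with
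\[
[t]\,p^bF^{(h-a)n}y=V^{an}y_n.
\]
Apply $\chi$. Both sides contain the factor $\pi^{a(h-a)n}$. Cancelling it and applying $\sigma^{an}$, we obtain
\[
\chi(y_n)=p^b\,[t^{p^{an}}]\,\sigma^{hn}(\chi(y))\equiv p^b\bigl[t^{p^{an}}\ell(\bar y)^{p^{hn}}\bigr]\pmod{\pi^{hb+1}}.
\]
Step \ref{s-bound} now gives
\[
|\ell(\bar y)|\leq B^{1/p^{hn}}\,|t|^{-1/p^{(h-a)n}}.
\]
Since $a<h$, the right hand side tends to $1$ as $n\to\infty$.
\end{proof}

\section{Main theorems}

\subsection{Relative pluricanonical forms}\label{ss-forms}

Let $f:X\to Y$ be a surjective morphism of projective varieties, with $X$ normal. Set $K=k(Y)$, $r=\dim Y$ and $d=\dim X-r$.

By flattening \cite[Th\'eor\`eme 5.2.2]{RG71}, there is a projective birational morphism $Y'\to Y$, with $Y'$ normal, such that the closure $X'$ of $X_K$ in $X\times_YY'$ is flat over $Y'$. The morphism $X'\to X$ is birational, so it is an isomorphism over the points of codimension one. By flatness, these points map to points of $Y'$ of codimension at most one. Hence there is a smooth open subset $U\subset X$, with complement of codimension at least two, that is also open in $X'$ and carries a flat morphism
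\[
f':U\to Y'_{\reg}.
\]
Set $\omega_{U/Y'}=\omega_U\otimes f'^*\omega_{Y'}^{-1}$.

\begin{thm}\label{t-forms}
Assume that the geometric generic fibre of $f$ is not Witt-nilpotent.
\begin{enumerate}
\item If $f$ is separable, then some positive power of $\omega_{U/Y'}$ has a nonzero section.
\item Assume that there are regular $1$-forms $\xi_1,\dots,\xi_r$ on $Y'_{\reg}$ that form a basis of $\Omega^1_K$. Then, for some power $q$ of $p$, some positive power of $\omega_U^q\otimes f'^*\omega_{Y'}^{-1}$ has a nonzero section.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\ell$ be the linear form of Theorem \ref{t-integral} for $Z=X_K$. Its image lies in a finite extension $K'$ of $K$. After enlarging $K'$, we may assume that it is a separable extension of $K_1=K^{1/q}$ for some power $q$ of $p$.

Set $L=k(X)$ and fix a nonzero rational section $\theta$ of $\omega_{U/Y'}$. For a point $Q\in U$ of codimension one, we use the following notation.
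\begin{itemize}
\item $u_Q\in L$ is the coefficient of $\theta$ with respect to a generator of $\omega_{U/Y'}$ at $Q$.
\item $R=\MO_{Y',f'(Q)}$, which is a discrete valuation ring or is equal to $K$.
\item $R_1=R^{1/q}$, and $R'$ is the integral closure of $R$ in $K'$. The ring $R'$ is finite free over both $R$ and $R_1$.
\end{itemize}

\setcounter{step}{0}
\begin{step}\label{s-g}
There is a nonzero $g\in L\otimes_KK'$ such that $u_Qg\in\MO_{X,Q}\otimes_RR'$ for every $Q$.
\end{step}

Let $\MZ=X'\times_{Y'}\Spec R$, and let $\omega_{\MZ/R}$ be the cohomology sheaf in degree $-d$ of its relative dualising complex. This complex has no cohomology in lower degrees, and $H^i(\MZ,\MO_{\MZ})=0$ for $i>d$. So Grothendieck duality \cite{Har66} gives
\[
H^0(\MZ,\omega_{\MZ/R})=\Hom_R(H^d(\MZ,\MO_{\MZ}),R),
\]
compatibly with the passage from $R$ to $K$. At the points of $U$, the sheaf $\omega_{\MZ/R}$ agrees with $\omega_{U/Y'}$.

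For $R=K$, duality identifies $\ell$ with a nonzero element of $H^0(X_K,\omega_{X_K/K})\otimes_KK'$. As $\omega_{X_K/K}$ is torsion free, this element equals $g\theta$ for a nonzero $g\in L\otimes_KK'$. For general $R$, Theorem \ref{t-integral} says that
\[
\ell\in\Hom_R(H^d(\MZ,\MO_{\MZ}),R')=H^0(\MZ,\omega_{\MZ/R})\otimes_RR'.
\]
Taking the stalk at $Q$ proves the assertion.

\begin{step}\label{s-norm}
The assertion (1) holds.
\end{step}

The algebra $L\otimes_KK'$ is reduced, so there is an $L$-algebra homomorphism to $\oL$ that sends $g$ to some $g_0\neq0$. By Step \ref{s-g}, $u_Qg_0$ is integral over $\MO_{X,Q}$ for every $Q$. Set $m=[L(g_0):L]$. Then $\mathrm{N}_{L(g_0)/L}(g_0)\,\theta^m$ is a nonzero rational section of $\omega_{U/Y'}^m$ with no pole in codimension one. It is therefore regular.

\begin{step}\label{s-lead}
In the situation of (2), we construct a nonzero element $g_2\in\oL$ from $g$.
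\end{step}

Set $P=K_1\otimes_KK_1$, and let $J$ be the kernel of the multiplication $P\to K_1$. Let $\xi'_i\in J/J^2=\Omega^1_{K_1}$ correspond to $\xi_i$ under the isomorphism $K_1\to K$, $x\mapsto x^q$. Then
\[
\gr_JP=K_1[\xi'_1,\dots,\xi'_r]/(\xi_1'^q,\dots,\xi_r'^q).
\]
Regard $g$ as an element of
\[
\oL\otimes_KK'=\oL\otimes_{K_1}P\otimes_{K_1}K'.
\]
The $J$-adic graded ring of this algebra is $\gr_JP\otimes_{K_1}(\oL\otimes_{K_1}K')$. Let $\operatorname{in}(g)\neq0$ be the leading term of $g$.

Choose a monomial that occurs in $\operatorname{in}(g)$, and let $\mu$ be the complementary monomial in $(\xi'_1\cdots\xi'_r)^{q-1}$. Then
\begin{equation}\label{e-lead}
\mu\cdot\operatorname{in}(g)=g_1\,(\xi'_1\cdots\xi'_r)^{q-1},\qquad 0\neq g_1\in\oL\otimes_{K_1}K'.
\end{equation}
Since $K'/K_1$ is separable, there is an $\oL$-algebra homomorphism $\varphi:\oL\otimes_{K_1}K'\to\oL$ with $g_2:=\varphi(g_1)\neq0$.

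\begin{step}
The assertion (2) holds.
\end{step}

Fix $Q$. Choose $y_1,\dots,y_r\in R$ such that $dy_1,\dots,dy_r$ is a basis of $\Omega^1_R$. Put $x_i=y_i^{1/q}$ and $\tau_i=1\otimes x_i-x_i\otimes1$. Then
\[
P_R:=R_1\otimes_RR_1=R_1[\tau_1,\dots,\tau_r]/(\tau_1^q,\dots,\tau_r^q).
\]
Write $\xi_i=\sum_ja_{ij}^q\,dy_j$ with $a_{ij}\in R_1$, and put $\Delta=\det(a_{ij})$. In $\gr_JP_R$ we have $\xi'_i=\sum_ja_{ij}\tau_j$. The top graded piece is the character $\det^{q-1}$ of $\mathrm{GL}_r$, so
\[
(\xi'_1\cdots\xi'_r)^{q-1}=\Delta^{q-1}(\tau_1\cdots\tau_r)^{q-1}.
\]

Let $O_w$ be any valuation ring of $\oL$ containing $\MO_{X,Q}$. It contains $R_1$ and $\varphi(R')$, since these are integral over $R$. By Step \ref{s-g}, $u_Qg$ lies in
\[
O_w\otimes_RR'=O_w\otimes_{R_1}P_R\otimes_{R_1}R'.
\]
The $J$-adic graded ring of this algebra is $\gr_JP_R\otimes_{R_1}(O_w\otimes_{R_1}R')$. It is free over $O_w$, and so it embeds into the graded ring of Step \ref{s-lead}. Hence it contains $u_Q\operatorname{in}(g)$. It also contains $\mu$. By (\ref{e-lead}), we conclude that $u_Qg_1\Delta^{q-1}\in O_w\otimes_{R_1}R'$. Applying $\varphi$ gives $u_Qg_2\Delta^{q-1}\in O_w$.

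As $O_w$ was arbitrary, $g_2^q\,u_Q^q\,(\Delta^q)^{q-1}$ is integral over $\MO_{X,Q}$. Now $\Delta^q$ is the coefficient of $\eta=\xi_1\wedge\dots\wedge\xi_r$ with respect to $dy_1\wedge\dots\wedge dy_r$. So $u_Q^q(\Delta^q)^{q-1}$ is the coefficient at $Q$ of the rational section $\theta^q\otimes f'^*\eta^{q-1}$ of
\[
\omega_{U/Y'}^q\otimes f'^*\omega_{Y'}^{q-1}=\omega_U^q\otimes f'^*\omega_{Y'}^{-1}.
\]
The element $g_2$ does not depend on $Q$. Taking the norm of $g_2^q$ as in Step \ref{s-norm} completes the proof.
\end{proof}

\subsection{Subadditivity}

\begin{thm}\label{t-iitaka}
Let $f:X\to Y$ be a surjective morphism from a normal projective variety to a smooth projective variety. Assume that the geometric generic fibre is not Witt-nilpotent.
\begin{enumerate}
\item If $f$ is separable, then $K_X-f^*K_Y$ is $\Q$-effective.
\item If $\Omega^1_Y$ is generically generated by global sections, then $qK_X-f^*K_Y$ is $\Q$-effective for some power $q$ of $p$.
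\item In either case, $\kappa(X_K)\geq0$ and $\kappa(X)\geq\kappa(Y)$. If moreover $Y$ is of general type, then $\kappa(X)\geq\kappa(X_K)+\dim Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $Y$ is smooth, its regular forms pull back to regular forms on $Y'_{\reg}$. In particular, $f^*\omega_Y|_U\subset f'^*\omega_{Y'}$. Hence (1) and (2) follow from Theorem \ref{t-forms}.

In both cases $qK_X-f^*K_Y$ is $\Q$-effective for some $q\geq1$. This gives the first two inequalities in (3). For the last one we follow Fujita \cite{Fuj77}. Let $H$ be a very ample divisor on $Y$. Since $K_Y$ is big, $m_0K_X-f^*H$ is linearly equivalent to an effective divisor for some $m_0>0$. Choose $m$ such that $|mK_{X_K}|$ defines a map whose image has dimension $\kappa(X_K)$. Choose $b$ such that $f_*\MO_X(mK_X)\otimes\MO_Y(bH)$ is globally generated.

The ratios of sections of $mK_X+(b+1)f^*H$ then generate a field that contains $K$ and has transcendence degree $\kappa(X_K)$ over it. This linear system embeds into $|(m+(b+1)m_0)K_X|$.
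\end{proof}

\subsection{Morphisms to abelian varieties}

The next lemma is the characteristic-free form of Ueno's theorem, due to Abramovich \cite{Abr94}. We recall the proof by higher Gauss maps, since we apply the lemma to a model that may be singular.

\begin{lem}\label{l-gauss}
Let $Y$ be a closed subvariety of an abelian variety $A$. Let $\nu:Y'\to Y$ be a birational morphism from a normal projective variety. Then $\kappa(Y')\geq\dim Y-\dim\Stab(Y)$.
\end{lem}

\begin{proof}
We may assume that $\dim Y>0$. For $m\geq1$, let $\mathcal P^m$ be the bundle of principal parts of order $m$ on $Y'_{\reg}$. Its graded pieces are symmetric powers of $\Omega^1$, so its determinant is a positive power of $\omega_{Y'}$. The morphism $(y,y')\mapsto\nu(y')-\nu(y)$ induces a homomorphism
\[
(\MO_{A,0}/\mathfrak m_0^{m+1})\otimes_k\MO_{Y'_{\reg}}\to\mathcal P^m.
\]
It is surjective over a smooth dense open subset $Y^{\circ}\subset Y$ over which $\nu$ is an isomorphism. We obtain a morphism $\gamma_m$ from $Y^{\circ}$ to a Grassmannian, whose Pl\"ucker coordinates are pluricanonical forms on $Y'_{\reg}$.

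The point $\gamma_m(y)$ is the $m$-th infinitesimal neighbourhood of $0$ in $Y-y$. The closed subsets $\{(y,y')\mid\gamma_m(y)=\gamma_m(y')\}$ of $Y^{\circ}\times Y^{\circ}$ decrease with $m$, so they stabilise. For large $m$, the equality $\gamma_m(y)=\gamma_m(y')$ therefore implies that $Y-y$ and $Y-y'$ have the same completion at $0$. Then these two varieties are equal. So every fibre of $\gamma_m$ lies in a coset of $\Stab(Y)$.
\end{proof}

\begin{thm}\label{t-abelian}
Let $a:X\to A$ be a morphism from a normal projective variety to an abelian variety, and set $Y=a(X)$. Assume that $X$, or the geometric generic fibre of $X\to Y$, is not Witt-nilpotent. Then
\[
\kappa(X)\geq\dim Y-\dim\Stab(Y).
\]
In particular, if $\kappa(X)=0$, then $Y$ is a translate of an abelian subvariety.
\end{thm}

\begin{proof}
By Proposition \ref{p-fibre}, the geometric generic fibre is not Witt-nilpotent in either case. Take $Y'$ and $U$ as in Subsection \ref{ss-forms}. The invariant $1$-forms of $A$ span $\Omega^1_{k(Y)}$ and are regular on $Y'_{\reg}$. By Theorem \ref{t-forms}(2), there is a nonzero section $s$ of $(\omega_U^q\otimes f'^*\omega_{Y'}^{-1})^m$ for some $q,m>0$.

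For each $j$, pulling back and multiplying by $s^j$ embeds $H^0(Y'_{\reg},\omega_{Y'}^{mj})$ into $H^0(U,\omega_U^{qmj})$, and preserves ratios of sections. Hence $\kappa(X)\geq\kappa(Y')$, and the inequality follows from Lemma \ref{l-gauss}. If $\dim\Stab(Y)=\dim Y$, then $Y$ is a coset of the reduced identity component of $\Stab(Y)$.
\end{proof}

\begin{cor}\label{c-albanese}
Theorem \ref{intro-1} holds.
\end{cor}

\begin{proof}
The image of the Albanese morphism is not contained in a translate of a proper abelian subvariety. So (1) follows from Theorem \ref{t-abelian}.

If $\dim A=\dim X$, then $a$ is generically finite by (1). By \cite{HPZ19}, a smooth projective variety of Kodaira dimension zero with generically finite Albanese morphism is birational to an abelian variety. The converse follows from the birational invariance of the Albanese variety.
\end{proof}

\begin{rem}\label{r-cover}
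Theorem \ref{t-abelian} allows $X$ to be singular, so the hypothesis may be checked on a cover. Let $X$ be smooth with $\kappa(X)=0$, and let $D\in|mK_X|$ with $m$ prime to $p$. Let $\rho:\widetilde X\to X$ be a component of the normalised cyclic cover obtained by taking an $m$-th root of $D$. Then $K_{\widetilde X}\sim_{\Q}\rho^*(K_X+B)$, where $B$ is effective and supported on $D$. Hence $\kappa(\widetilde X)=0$. If $\widetilde X$ is not Witt-nilpotent, then Theorem \ref{t-abelian}, applied to $a\circ\rho$, shows that $a$ is surjective.
\end{rem}

\section{Examples}

\subsection{Schemes that are not Witt-nilpotent}

For a smooth projective variety $Z$ of dimension $d$, the space $H^d(Z,W\MO_Z)_{\Q}$ is the part of $H^d_{\mathrm{crys}}(Z)_{\Q}$ of slopes less than one \cite[Ch. II, Corollaire 3.5]{Ill79}.

\begin{ex}
None of the following is Witt-nilpotent. In (2) and (3), Frobenius is zero on the top cohomology of the structure sheaf.
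\begin{enumerate}
\item A non-empty finite scheme, or a smooth projective curve of positive genus and arbitrary $p$-rank.
\item A K3 surface of finite height $h\geq2$. Its smallest slope in degree two is $1-1/h$.
\item An abelian variety of dimension $g$ and $p$-rank $g-1$. Its smallest slope in degree $g$ is $1/2$.
\item The base change to $\overline{\F}_q$ of a complete intersection $Z$ of positive dimension in a projective space over $\F_q$, if $\#Z(\F_q)\not\equiv1\pmod q$. Indeed, $Z$ has no Witt vector cohomology in intermediate degrees, and rational Witt vector cohomology determines the number of points modulo $q$ \cite[\S1]{BBE07}.
\end{enumerate}
\end{ex}

\subsection{Limits of the statements}

\begin{ex}\label{e-sharp}
\begin{enumerate}
\item The hypothesis on the fibre cannot be removed from Theorem \ref{t-iitaka}. This is shown by the counterexamples to Iitaka's inequality in \cite{CEKZ21}, whose bases are curves of genus at least two.
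\item Separability cannot be removed from Theorem \ref{t-iitaka}(1). Let $f:X\to Y$ be the $e$-th relative Frobenius morphism of a curve of genus at least two. Then $cK_X-f^*K_Y$ has non-negative degree only for $c\geq p^e$. So the number $q$ in Theorem \ref{t-iitaka}(2) cannot be bounded independently of $f$.
\item Theorem \ref{t-integral} gives one integral linear form, and in general there is no basis of such forms. Moret-Bailly \cite{MB81} constructed families $f:X\to\mathbb P^1$ of generically smooth stable curves of genus two with $f_*\omega_{X/\mathbb P^1}\simeq\MO(p)\oplus\MO(-1)$. The generic fibre is not Witt-nilpotent, but no finite pullback of this bundle is generically generated by global sections.
\end{enumerate}
\end{ex}

\end{document}
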